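\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\title[Cubulating by collapsing relators]{Cubulating random groups in the square model by collapsing relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that at densities $<\frac13$ a random group in the square model is, with overwhelming probability, the fundamental group of a finite nonpositively curved square complex. This recovers the cubulation theorems of Odrzyg\'o\'zd\'z (densities $<\frac{3}{10}$) and Duong (densities $<\frac13$), with a cube complex of dimension at most two. The complex is obtained from the presentation complex by collapsing some of its squares to stars. The proof needs only a first moment estimate and the link condition.
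\end{abstract}

\maketitle

\section{Introduction}

The square model was introduced by Odrzyg\'o\'zd\'z in \cite{Odr16}. Its relators have length four, so its presentation complexes are made of squares.

\begin{defi}[square model, \cite{Odr16}]
Fix $d\in(0,1)$. Let $A$ be a set of $n$ generators and let $W_n$ be the set of cyclically reduced words of length four in $A^{\pm1}$. A \textit{random group in the square model at density $d$} is $G=\langle A\mid R\rangle$, where $R$ is a uniformly random subset of $W_n$ with $\lfloor(2n-1)^{4d}\rfloor$ elements. An event holds \textit{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $n\to\infty$.
\end{defi}

It is known that w.o.p.\ such a group:
\begin{itemize}
\item is free for $d<\frac14$ and hyperbolic for $d<\frac12$ \cite{Odr16},
\item acts properly and cocompactly on a CAT(0) cube complex for $d<\frac3{10}$ \cite{Odr18}, and in fact for $d<\frac13$ \cite{Duo17},
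\item fails Property (T) for $d<\frac38$ \cite{Odr25} and has it for $d>\frac5{12}$ \cite{OO26}.
\end{itemize}

We give an elementary proof of the second statement, in the following stronger form.

\begin{theo}\label{Theorem:Main}
For every $d<\frac13$, a random group in the square model at density $d$ w.o.p.\ acts freely, properly and cocompactly on a CAT(0) cube complex of dimension at most two.
\end{theo}

As in \cite{Odr18}, this has a standard consequence.

\begin{cor}
For every $d<\frac13$, a random group in the square model at density $d$ is w.o.p.\ residually finite and has the Haagerup property.
\end{cor}

\begin{proof}
The group is w.o.p.\ hyperbolic \cite{Odr16}. A hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually special, hence residually finite \cite[Theorem 1.1 and Corollary 1.2]{Ago13}. Any group acting metrically properly on a CAT(0) cube complex has the Haagerup property \cite{CMV04}.
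\end{proof}

The proof in \cite{Odr18} follows the strategy of Ollivier and Wise \cite{OW11}. It establishes an isoperimetric inequality for non-planar diagrams, builds three systems of walls, and shows by a case analysis that they separate distant points. Duong's proof uses a theorem of Groves and Manning on improper actions \cite[Theorem D]{GM23}, which generalizes Agol's theorem and Wise's quasiconvex hierarchy theorem; see the introductions of \cite{GM23} and \cite{Odr25} for accounts of her result. Thus the range $d<\frac13$ is due to Duong. What is new here is the proof and, to our knowledge, the bound on the dimension.

We use no walls, van Kampen diagrams or hyperbolicity in proving Theorem~\ref{Theorem:Main}. The presentation complex fails to be nonpositively curved only because the link of its vertex has cycles of length at most three. We pick such a cycle, collapse the squares that form it, and repeat. This could kill elements of the group, and a count shows that it does not. Each step adds at most three squares and at least one independent cycle to a cluster of collapsed squares, while a small cluster of $k$ squares has at most $(4d-1)k+1$ independent cycles. When $3(4d-1)<1$, that is $d<\frac13$, the clusters therefore stay small, and each step has room for only one new cycle. That cycle comes from the link, so it was already null-homotopic.

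Several ingredients have precedents. The estimate in Section~\ref{Section:Counting} is standard: it is the easiest case, with pairwise distinct relators, of the local inequalities behind \cite{Oll07} and \cite[Section 2]{Odr18}. Brown \cite{Bro16} folds the cells of small cancellation complexes in order to obtain a link condition. Mackay and Przytycki \cite{MP15} merge overlapping cells into tiles whose size is bounded by a counting inequality. Our clusters resemble their tiles, although they use tiles to reroute walls.

\subsection*{Organization} Section~\ref{Section:Counting} contains the only probabilistic step. In Section~\ref{Section:Collapsed} we define the collapsed complexes and compute their fundamental groups and links. In Section~\ref{Section:Action} we choose the squares to collapse and prove Theorem~\ref{Theorem:Main}.

\section{Generators in small sets of relators}\label{Section:Counting}

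We need just one property of a random presentation. Say that a set of words \textit{involves} a generator $a$ if $a$ or $a^{-1}$ occurs in one of them.

\begin{lem}\label{Lemma:Counting}
Fix $d\in(0,1)$ and $K>0$. Then w.o.p.\ every set of $k\le K$ elements of $R$ involves at least $4(1-d)k$ distinct generators.
\end{lem}

\begin{proof}
At most $n^{\ell}(2\ell)^{4k}$ sets of $k$ words of length four involve exactly $\ell$ generators. For $n\ge2$ we have $|W_n|\ge n^4$ and $|R|\le16n^{4d}$, so a given set of $k$ words lies in $R$ with probability at most
$$\left(\frac{|R|}{|W_n|}\right)^k\le 16^k\,n^{-4(1-d)k}.$$
Hence the probability that some $k$ elements of $R$ involve exactly $\ell$ generators is $O(n^{\ell-4(1-d)k})$. Sum over the finitely many pairs $(k,\ell)$ with $1\le k\le K$ and $1\le \ell<4(1-d)k$.
\end{proof}

\section{Collapsed complexes}\label{Section:Collapsed}

From now on $G=\langle A\mid R\rangle$ is any finite presentation whose relators have length four. In this section we attach a square complex $X/B$ to each subset $B\subseteq R$.

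Graphs may have loops and multiple edges. A \textit{cycle} is an embedded circle, so it may have length one or two. For a finite connected graph $\Gamma$ we write
$$b(\Gamma)=\#\text{edges}-\#\text{vertices}+1$$
for the rank of $\pi_1\Gamma$. A square complex is \textit{nonpositively curved} if no vertex link has a cycle of length at most three. We use the following classical criterion.

\begin{theo}[link condition, {\cite[II.4.1, II.5.2, II.5.6]{BH99}}]\label{Theorem:Link}
The universal cover of a finite connected nonpositively curved square complex is CAT(0).
\end{theo}

\subsection{The presentation complex as a cone}

Let $X$ be the presentation complex. It has one vertex $o$, an edge for each generator and a square for each relator; we identify relators with their squares. A square always has four \textit{sides}, even if some are attached to the same edge. Join the center of each square to the midpoints of its sides by four \textit{spokes}. They cut the square into four \textit{quarters}, one at each corner. We consider two graphs, shown in Figure~\ref{Figure:Collapse}~a).
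\begin{itemize}
\item The vertices of $H\subset X$ are the midpoints of the edges and the centers of the squares. Its edges are the spokes.
\item $L$ is the link of $o$. Its vertices are the half-edges of $X$, and its edges are the corners of the squares.
\end{itemize}
Define $\varphi\colon L\to H$ by sending a half-edge to the midpoint at which it ends, and a corner to the path of two spokes that bounds its quarter. Then $X$ is the mapping cone of $\varphi$, with apex $o$: the cone over a vertex of $L$ is a half-edge, and the cone over a corner is a quarter. In particular,
\begin{equation}\label{Equation:Cone}
\text{the image under $\varphi$ of any closed path in $L$ is null-homotopic in $X$.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
% a) one square
\filldraw[draw=black,fill=gray!20] (-1,-1) rectangle (1,1);
\draw[red,line width=1.5pt] (-1,0)--(1,0) (0,-1)--(0,1);
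\draw[blue,line width=1.5pt] (-0.55,-1) arc (0:90:0.45);
\draw[blue,line width=1.5pt] (1,-0.55) arc (90:180:0.45);
\draw[blue,line width=1.5pt] (0.55,1) arc (180:270:0.45);
\draw[blue,line width=1.5pt] (-1,0.55) arc (270:360:0.45);
\foreach \x/\y in {-1/-1,1/-1,1/1,-1/1} {\fill (\x,\y) circle (2pt);}
\draw[->] (1.4,0)--(2.2,0);
\begin{scope}[shift={(3.4,0)}]
\foreach \x/\y in {-1/-1,1/-1,1/1,-1/1} {\draw (0,0)--(\x,\y); \fill (\x,\y) circle (2pt);}
\fill[red] (0,0) circle (3pt);
\end{scope}
\node at (1.7,-1.6) {a)};
% b) two squares
\begin{scope}[shift={(7.6,0)}]
\filldraw[draw=black,fill=gray!20] (-1,-1) rectangle (1,1);
\draw (-1,1)--(1,-1);
\foreach \x/\y in {0/-1,-1/0,0.5/-0.5,-0.5/0.5} {\draw[red,line width=1.5pt] (-0.4,-0.4)--(\x,\y);}
\foreach \x/\y in {0/1,1/0,0.5/-0.5,-0.5/0.5} {\draw[red,line width=1.5pt] (0.4,0.4)--(\x,\y);}
\foreach \x/\y in {-1/-1,1/-1,1/1,-1/1,0/0} {\fill (\x,\y) circle (2pt);}
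\draw[->] (1.4,0)--(2.2,0);
\node at (1.7,-1.6) {b)};
\end{scope}
\begin{scope}[shift={(11.1,0)}]
\foreach \t in {18,90,162,234,306} {\draw (0,0)--(\t:1.1); \fill (\t:1.1) circle (2pt);}
\fill[red] (0,0) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{a) A square with its spokes (red, edges of $H$) and corners (blue arcs, edges of $L$), and its collapse. b) Two squares forming a cycle of length two in $L$, and their collapse. Every black dot is the vertex $o$.}
\label{Figure:Collapse}
\end{figure}

\subsection{Collapsing a set of squares}

\begin{defi}[collapsed complex]
Let $B\subseteq R$. Let $H_B\subseteq H$ consist of all the midpoints, together with the centers and spokes of the squares in $B$. Let $L_B\subseteq L$ consist of all the half-edges, together with the corners of the squares in $B$. The components of $H_B$ are the \textit{clusters} of $B$.

Form graphs $H/B$ and $L/B$ from $H$ and $L$ by contracting each component of $H_B$, respectively $L_B$, to a vertex. Since $\varphi(L_B)\subseteq H_B$, there is an induced map $\varphi_B\colon L/B\to H/B$. The \textit{collapsed complex} $X/B$ is the mapping cone of $\varphi_B$.
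\end{defi}

Explicitly, $X/B$ is the following finite connected square complex. Its vertices are $o$, the contracted clusters, and the centers of the squares in $R-B$. It has an edge from $o$ to a contracted cluster for each vertex of $L/B$, and its other edges are the spokes of the squares in $R-B$. Its $2$-cells are the quarters of the squares in $R-B$.

\begin{defi}
A set $B\subseteq R$ is \textit{inessential} if every closed path in $H_B$ is null-homotopic in $X$.
\end{defi}

\begin{lem}\label{Lemma:Inessential}
Let $B$ be inessential. Then:
\begin{enumerate}
\item $\pi_1(X/B)\cong G$;
\item the two halves of any edge of $X$ give distinct vertices of $L/B$;
\item if $L/B$ has no cycle of length at most three, then $X/B$ is nonpositively curved.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Contract each cluster in $X$ to a point. By van Kampen's theorem the fundamental group does not change, because $B$ is inessential. Each quarter of a square in $B$ has now become a bigon bounded by two half-edges. We obtain $X/B$ by deleting these bigons and identifying the two sides of each. Attaching a bigon and identifying its sides impose the same relation on edge-paths, so again the fundamental group does not change.

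(2) Suppose a path $p$ in $L_B$ joins the two halves of the edge $a\in A$. Then $\varphi(p)$ is a closed path in $H_B$, and the cone over $p$ shows that it is freely homotopic in $X$ to $a^{\pm1}$. Hence $a=1$ in $G$. This is impossible: the relators have even length, so there is a homomorphism $G\to\mathbb Z/2$ that is nonzero on every generator.

(3) The link of $o$ is $L/B$, and the link of a center is a cycle of length four. Let $v$ be a contracted cluster. Every corner of a $2$-cell at $v$ lies between a spoke and an edge leading to $o$, so the link of $v$ is bipartite. In this link a spoke meets exactly two edges. They lead to the vertices of $L/B$ given by the two halves of the side on which the spoke ends, and these are distinct by (2). So the link of $v$ has no cycle of length two, and being bipartite it has none of length one or three.
\end{proof}

\section{Action on a CAT(0) square complex}\label{Section:Action}

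It remains to choose $B$. The result is the following deterministic statement.

\begin{theo}\label{Theorem:Deterministic}
Let $0<d<\frac13$, and put $M=\frac{3}{4-12d}$ and $K=12M+3$. Let $G=\langle A\mid R\rangle$ be a finite presentation with relators of length four, in which every set of $k\le K$ relators involves at least $4(1-d)k$ distinct generators. Then there is $B\subseteq R$ such that $X/B$ is nonpositively curved and $\pi_1(X/B)\cong G$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{Theorem:Main}]
By Lemma~\ref{Lemma:Counting}, a random presentation w.o.p.\ satisfies the hypothesis of Theorem~\ref{Theorem:Deterministic}. Then $G$ acts by deck transformations on the universal cover of the finite square complex $X/B$. The action is free, proper and cocompact, and the cover is CAT(0) by Theorem~\ref{Theorem:Link}.
\end{proof}

To prove Theorem~\ref{Theorem:Deterministic} we first examine a single step of the collapsing. For a cluster $C$, let $|C|$ be the number of centers in $C$.

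Let $B$ be inessential and let $c$ be a cycle in $L/B$. Let $T\subseteq R-B$ be the set of squares that have a corner on $c$, and let $Q\subseteq H/B$ be the subgraph formed by all their spokes. The closed path $\varphi_B(c)$ lies in $Q$ and visits the center of every square in $T$, so $Q$ is connected. Let $C_1,\dots,C_s$ be the clusters of $B$ that appear as vertices of $Q$, and let $C$ be the preimage of $Q$ in $H$. The clusters of $B\cup T$ are then $C$ and the clusters of $B$ other than $C_1,\dots,C_s$. Since $Q$ is obtained from $C$ by contracting each $C_i$, we have
\begin{equation}\label{Equation:Additivity}
|C|=|T|+\sum_{i=1}^s|C_i|,\qquad b(C)=b(Q)+\sum_{i=1}^s b(C_i),\qquad s\le4|T|.
\end{equation}

\begin{lem}\label{Lemma:Step}
In this situation $b(Q)\ge1$. If $b(Q)=1$, then $B\cup T$ is inessential.
\end{lem}

\begin{proof}
We claim that the closed path $\gamma=\varphi_B(c)$ never backtracks. At a center it passes from one spoke to a different one. Every other vertex of $\gamma$ comes from a vertex $u$ of $c$, at which $c$ arrives and leaves along two distinct ends of corners. An end of a corner corresponds to a half of a side of a square, and $\varphi_B$ sends it to the spoke of that side. So if $\gamma$ backtracked here, these two ends would correspond to the two halves of one side. Both halves would then give the vertex $u$ of $L/B$, contrary to Lemma~\ref{Lemma:Inessential}(2). This proves the claim. Hence $Q$ is not a tree, and $b(Q)\ge1$.

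Suppose that $b(Q)=1$. Then $\gamma$ winds some number $j\ge1$ of times around the unique cycle of $Q$. A corner is determined by the two spokes in its image, and $c$ uses no corner twice. Thus $j=1$, and $\gamma$ generates $\pi_1Q$.

Lift $c$ to a closed path $\tilde c$ in $L$ by inserting paths in $L_B$ between its consecutive corners. Then $\varphi(\tilde c)$ is a closed path in $C$ that projects to $\gamma$. The kernel of $\pi_1C\to\pi_1Q$ is normally generated by closed paths in the $C_i$, so these paths and $\varphi(\tilde c)$ together normally generate $\pi_1C$. All of them are null-homotopic in $X$: the former because $B$ is inessential, and the latter by \eqref{Equation:Cone}. The other clusters of $B\cup T$ are clusters of $B$, so $B\cup T$ is inessential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Deterministic}]
Call $B\subseteq R$ \textit{admissible} if it is inessential and each of its clusters $D$ satisfies
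$$|D|\le 3b(D)\qquad\text{and}\qquad |D|\le M.$$
The empty set is admissible, since its clusters are points. Let $B$ be a maximal admissible set. By Lemma~\ref{Lemma:Inessential} it suffices to show that $L/B$ has no cycle of length at most three.

Suppose that $c$ is such a cycle, and define $T$, $Q$, $C_i$ and $C$ as above. Then $1\le|T|\le3$, so \eqref{Equation:Additivity} gives $|C|\le3+12M=K$. The hypothesis therefore applies to the relators whose centers lie in $C$. The graph $C$ has $4|C|$ edges, and its vertices are $|C|$ centers and at least $4(1-d)|C|$ midpoints. Hence
\begin{equation}\label{Equation:Upper}
b(C)\le(4d-1)|C|+1.
\end{equation}
On the other hand, \eqref{Equation:Additivity} and the admissibility of $B$ give
\begin{equation}\label{Equation:Lower}
|C|\le3+3\sum_{i=1}^s b(C_i)=3b(C)+3\bigl(1-b(Q)\bigr).
\end{equation}
Substituting \eqref{Equation:Upper} into \eqref{Equation:Lower}, we obtain
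\begin{equation}\label{Equation:Final}
0<(4-12d)|C|\le3\bigl(2-b(Q)\bigr).
\end{equation}
So $b(Q)\le1$. By Lemma~\ref{Lemma:Step}, $b(Q)=1$ and $B\cup T$ is inessential. Now \eqref{Equation:Lower} reads $|C|\le3b(C)$, and \eqref{Equation:Final} gives $|C|\le M$. Thus $B\cup T$ is admissible, which contradicts the maximality of $B$.
\end{proof}

\end{document}
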